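\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newcounter{remctr}
\newenvironment{rem}{\par\medskip\noindent\refstepcounter{remctr}{\bf Remark \arabic{remctr}\ }}{\par\medskip}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent{\bf #1. }}{\hfill\rule{2mm}{2mm}\par\medskip}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Nm}{Nm}\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\begin{center}\LARGE\bf
A bound on the number of parameters of basic and elliptic hypergeometric systems
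\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{center}\bf Abstract\end{center}
The Ore--Sato theorem describes the compatible systems of first order difference
equations in any number of variables. We prove a counterpart for $q$-difference
and elliptic difference systems of arbitrary order $N$. The classical limit of such
a system gives algebraic solutions of Horn's equations on a torus or on a power of
an elliptic curve. We show that, after an isogeny and up to a first order factor,
every solution of degree $N$ depends on at most $2500N^8$ variables. It follows that
the singularities of a non-degenerate system of order $N$ involve boundedly many
combinations of its parameters. In the elliptic case the system itself reduces to
boundedly many variables. The proof combines the Hodge index theorem with an
estimate of Sylvester--Gallai type.

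\section{Introduction}

A basic feature of the special functions of hypergeometric type is that they satisfy
linear recurrences in all of their parameters. Collecting the parameters into a point
$x=(x_1,\ldots,x_d)$, one obtains a vector function $\Psi$ with $N$ components such that
\begin{equation}
\Psi(q^{\ell_1}x_1,\ldots,q^{\ell_d}x_d)=B_\ell(x)\,\Psi(x),\qquad \ell\in\Z^d.
\label{eq:intro}
\end{equation}
The matrices $B_\ell$ are rational in the basic case and elliptic in the elliptic case.
We call $N$ the {\it order} of the system. The Askey--Wilson integral \cite{AW} satisfies
a system of order $1$, and the Askey--Wilson functions a system of order $2$. Every proper
$q$-hypergeometric multiple sum satisfies a system of some finite order \cite{WZ}.

When $q\to1$ the matrices $B_\ell$ become commutative. Their joint eigenvalues $g_\ell(x)$
are algebraic functions obeying {\it Horn's equations}
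\begin{equation}
\partial_{\ell'}\log g_\ell=\partial_\ell\log g_{\ell'},\qquad
\partial_\ell=\sum_i\ell_i\,x_i\frac{\partial}{\partial x_i}.
\label{eq:horn}
\end{equation}
For a sum or an integral, the $g_\ell$ are the ratios of contiguous integrands at the
saddle points.

The case $N=1$ is well understood. For ordinary shifts, the theorem of Ore and Sato
\cite{Ore,Sato} expresses every solution through gamma functions of linear forms; see also
\cite{LS}, and \cite{Sab,CK} for $q$-shifts. The rational solutions of the corresponding
equations of Horn \cite{Horn} led to the theorems of Kapranov and Huh on the Horn
uniformization \cite{Kap,Huh}. A first order system can contain as many parameters as one
wishes, since gamma factors can be multiplied together.

For $N\ge2$ experience suggests the opposite. Once gamma factors are removed, the known
second order families have only a few parameters. The largest of them are the
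very-well-poised ${}_{10}\phi_9$ series and its elliptic extension \cite{GR,Spi}, with seven.
Equations with more singular points, beginning with Heun's, seem to have no hypergeometric
solutions. This expectation goes back to Whittaker \cite{Wh} and Arscott \cite{Ar}.
Kuznetsov and Sklyanin \cite{KS} recall it as the reason why integral {\it relations} must
replace integral {\it representations} for the higher special functions, and they point out
that a proof is lacking. We have not found in the literature any theorem which limits the
number of parameters of a system (\ref{eq:intro}) in terms of its order.

In the present paper we prove such a theorem, for every order, in the basic and in the
elliptic case. The main result, Theorem \ref{th:main}, concerns all algebraic solutions of
(\ref{eq:horn}). After an isogeny, the $N$-th power of a solution of degree $N$ is the product
of a single-valued solution and of a solution which depends on at most $2500N^8$ monomials in
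$x$. Theorem \ref{th:diff} carries this over to the systems (\ref{eq:intro}) whose classical
limit is non-degenerate. It bounds the number of independent singularities in both cases, and
in the elliptic case it reduces the whole system to boundedly many variables.

The proof compares two estimates for the covering on which $g$ is single-valued. The zeros and
poles of $g$ lie over cosets of subgroups of codimension one, and over each of these cosets the
covering splits. If $g$ depends on many variables, a Jacobian shows that these cosets have much
larger total degree than the branch divisor. On the other hand, an irreducible covering cannot
split so often. To prove this last fact we pass from local to global information in the manner
of Garland \cite{Gar}. We also use the rescaling of vectors due to Barthe and Forster
\cite{Bar,For}, in the way in which Dvir, Saraf and Wigderson \cite{DSW} use matrix scaling for
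the Sylvester--Gallai problem.

The paper is organized as follows. In Section 2 we fix the notation and collect two elementary
properties of Horn's equations. In Section 3 we bound the number of cosets which split a
covering; this is our main tool. Section 4 contains the main theorem, and Section 5 its
application to difference systems. Section 6 lists what remains open. The Appendix contains
the estimate of Sylvester--Gallai type.

\section{Horn's equations}

Let $G$ be either $\C^*$ (the {\it basic case}) or a complex elliptic curve (the {\it elliptic
case}). We write the group law additively in both cases. Put
\[
\La=\Z^d,\qquad A=\La\otimes G=G^d,\qquad K=\C(A).
\]
Let $z_1,\ldots,z_d$ be the linear coordinates on the universal covering of $A$, and let
$\partial_\ell=\sum\ell_i\,\partial/\partial z_i$. Multiplication by $n$ on $A$ is denoted by
$[n]$. Each $\alpha\in\La^*$ defines a homomorphism $A\to G$. A {\it wall} is a divisor
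$H=\{\alpha(x)=c\}$ with $\alpha$ primitive, and $\alpha$ is its {\it normal}.

A {\it symbol of degree $N$} is a field extension $L/K$ of degree $N$ together with a
homomorphism $\La\to L^*$, $\ell\mapsto g_\ell$, which satisfies (\ref{eq:horn}). The embeddings
of $L$ into a Galois closure give the {\it branches} $g^{(1)},\ldots,g^{(N)}$. Products and
ratios of branches again satisfy (\ref{eq:horn}).

We call $L$ {\it stable} if it remains a field after pull-back by every $[n]$. Equivalently, no
intermediate field other than $K$ is unramified over $A$. This is the pull-back condition used
by Zannier \cite{Zan}. Any symbol splits into stable ones after a suitable $[n]$. Intermediate
fields of a stable field are stable.

Define
\begin{equation}
u_\ell=\frac{g_\ell^N}{\Nm_{L/K}\,g_\ell},\qquad
\La_0=\{\ell\in\La:\ u_\ell\ \text{is constant}\}.
\label{eq:u}
\end{equation}
Thus $\ell\in\La_0$ if and only if all ratios $g_\ell^{(i)}/g_\ell^{(i')}$ are constant, and
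$\La_0$ is a direct summand of $\La$. By (\ref{eq:horn}), $\partial_\ell u_{\ell'}=0$ for
$\ell\in\La_0$ and all $\ell'$. Hence $g^N$ is the product of the single-valued solution $\Nm g$
and of a solution $u$ which is invariant under $A_0=\La_0\otimes G$. The number
\[
\ess(g)=d-\rk\La_0=\dim A/A_0
\]
is the {\it number of essential variables} of $g$.

\begin{prop}\label{pr:walls}
Let $\pi:X\to A$ be the normalization of $A$ in $L$. If some $g_\ell$ has a zero or a pole along
a prime divisor $P\subset X$, then $\pi(P)$ is a wall.
\end{prop}

\begin{proof}
Write $g_i$ for the values of $g$ on the standard basis. Equations (\ref{eq:horn}) say that
$\sum dz_i\wedge d\log g_i=0$. Taking the residue along $P$ gives
$\sum(\ord_Pg_i)\,dz_i|_P=0$. So the non-zero character $\ell\mapsto\ord_Pg_\ell$ is constant on
$\pi(P)$.
\end{proof}

\begin{prop}\label{pr:rank}
If $g_{\ell_1},\ldots,g_{\ell_k}$ are multiplicatively independent modulo constants, then
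$d\log g_{\ell_1}\wedge\cdots\wedge d\log g_{\ell_k}\neq0$.
\end{prop}

\begin{proof}
Locally $\log g_i=\partial\mathcal F/\partial z_i$ for a holomorphic function $\mathcal F$. Work
on a small open set where the Hessian $\mathcal H$ of $\mathcal F$ has constant rank. Its kernel
$\mathcal N$ is tangent to the level sets of $g$.

These level sets are open in affine subspaces; this is the lemma of Hartman and Nirenberg
\cite{HN}. Indeed, let $\xi,\xi'$ be vector fields in $\mathcal N$ and let $\zeta$ be arbitrary.
The symmetry of third derivatives gives
$\mathcal H(\partial_\xi\xi',\zeta)=\mathcal H(\partial_\zeta\xi',\xi)=0$.

A level set is also open in an irreducible algebraic subvariety of $A$. This subvariety is
invariant under $\exp\mathcal N_x$, hence under its Zariski closure. Comparing dimensions, we see
that $\mathcal N_x$ is the Lie algebra of an algebraic subgroup. There are countably many such
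subgroups, so $\mathcal N$ is a constant subspace of $\C^d$.

All linear relations between the forms $d\log g_i$ are therefore generated by relations
$\sum a_i\,d\log g_i=0$ with constant $a_i$. Taking residues on a smooth projective model shows
that such a vector $a$ satisfies $\sum a_i\ord_Pg_i=0$ for all prime divisors $P$. The solutions
of these integral equations are spanned by the vectors $\ell\in\La$ for which $g_\ell$ is
constant. The proposition follows.
\end{proof}

\begin{rem}\label{rem:heine}
The number of essential variables can be as large as $2N$. Let $G=\C^*$ and $N\geq2$, take the
coordinates $x_0,a_1,\ldots,a_N,b_1,\ldots,b_N$ on $A$, and define $y$ by
\[
\prod_{i=1}^N(1-a_iy)=x_0\prod_{i=1}^N(1-b_iy).
\]
Attach to these coordinates the functions $1/y$, $1-a_iy$ and $(1-b_iy)^{-1}$. This is the symbol
of a series of type ${}_N\phi_{N-1}$. The covering has monodromy group $S_N$ and is ramified, so
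it is stable. Regard $x_0$ as a function of $y$. A product of the above functions has a power in
$K$ only when its divisor is proportional to that of $x_0$. Hence $\ess(g)=2N$.
\end{rem}

\begin{rem}\label{rem:isog}
Stability cannot be dropped from Theorem \ref{th:main}. Let $A$ be the quotient of the torus with
coordinates $y_1,\ldots,y_d$ by $y\mapsto-y$. Let $L=\C(y)$ and $g_\ell=\prod(1-y_i)^{2\ell_i}$,
where $\ell$ runs over the cocharacters of $A$. Then $N=2$ and $\ess(g)=d$.
\end{rem}

\section{Walls which split a covering}

Let $\B$ be a finite set of walls. In the elliptic case put $\bar A=A$. In the basic case let
$\bar A$ be a smooth projective toric compactification on which the normals of all $H\in\B$ extend
to morphisms $\bar A\to\PP^1$. A subvariety of $A$ and its closure in $\bar A$ will be denoted by
the same letter.

Each $H\in\B$ is a smooth fibre of a morphism from $\bar A$ to a curve. So $H$ is nef and $H^2=0$.
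A product $H_1\cdots H_k$ is numerically zero if the normals are linearly dependent. If they are
independent, the walls meet transversally and no component of their intersection lies in the
boundary. The components are then translates of one subgroup, and translates are numerically
equivalent.

\begin{prop}\label{pr:split}
Let $\pi:X\to A$ be the normalization of $A$ in a stable field of degree $N\ge2$, and let $\Delta$
be its reduced branch divisor. Suppose that no $H\in\B$ is contained in $\Delta$ and that
$\pi^{-1}(H)$ is reducible for every $H\in\B$. Put $Z=\sum_{H\in\B}H$, and suppose that
\begin{equation}
Z-\lambda\Delta\ \text{ is $\Q$-linearly equivalent to an effective divisor on }\bar A
\label{eq:eff}
\end{equation}
for some rational $\lambda\ge100N^4$. Then the normals of the walls of $\B$ span a space of
dimension $r<5000N^6$.
\end{prop}

\begin{proof}
Assume that $r\ge5000N^6$, and put $m=12N^2$.

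\medskip\noindent{\it Step 1. An isogeny.}
For each $H$ choose a component $P_H$ of $\pi^{-1}(H)$. Its degree $n_H$ over $H$ lies between $1$
and $N-1$. Let $n$ be divisible by $N!$ and by the index of $\Z\alpha+\Z\alpha'$ in its saturation,
for all pairs of independent normals $\alpha,\alpha'$.

The map $[n]$ extends to a finite endomorphism of $\bar A$. Pull back $\pi$, $\Delta$, $Z$ and the
$P_H$ by it, and replace $\B$ by the set of components of the new $Z$. The covering stays
irreducible, and all the hypotheses persist with the same $\lambda$ and $r$. By Abhyankar's lemma
the new covering is unramified along the boundary divisors. Its extension over $\bar A$ is
therefore \'etale outside $\Delta$.

We have gained one more property. Let $H,H'$ be new walls with independent normals
$\alpha,\alpha'$. If $\gamma$ lies in the saturation of $\Z\alpha+\Z\alpha'$, then $n\gamma$ is
constant on $H\cap H'$. So {\it all components of $H\cap H'$ are mapped by $[n]$ onto the same
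component} of the old intersection. Either all of them lie in $\Delta$, and we call the pair
{\it bad}, or none does, and we call it {\it good}.

For $x\in H\setminus\Delta$ consider the following function on the fibre $\pi^{-1}(x)$:
\[
e_H(x)=\sigma_H^{-1}\Bigl(\mathbf 1_{P_H}-\frac{n_H}N\Bigr),\qquad
\sigma_H^2=\frac{n_H(N-n_H)}N\ge\frac12 .
\]
It is a unit vector of $\R^N$ with zero sum. For a good pair the scalar product
$s_{HH'}=\langle e_H(x),e_{H'}(x)\rangle$ is locally constant on $(H\cap H')\setminus\Delta$. By
the property just gained it is constant. For all other pairs put $s_{HH'}=0$.

\medskip\noindent{\it Step 2. Random intersections.}
Fix an ample class $\omega$, and for a class $C$ of codimension $r$ write
$\langle C\rangle=C\cdot\omega^{d-r}$. By (\ref{eq:eff}) and the nefness of $Z$,
\begin{equation}
\langle\Delta Z^{r-1}\rangle\le\lambda^{-1}\langle Z^r\rangle.
\label{eq:small}
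\end{equation}
Choose uniformly at random a tuple $(H_1,\ldots,H_r;p)$, where the $H_i\in\B$ have independent
normals and $p$ is a component of $H_1\cap\cdots\cap H_r$. Let $Y_k$ be the component of
$H_1\cap\cdots\cap H_k$ containing $p$, and let $Y_0=A$. All possible $p$ are translates of one
subgroup, so they have the same $\omega$-degree. Therefore a given initial segment
$(H_1,\ldots,H_k;Y_k)$ has probability $\langle Y_kZ^{r-k}\rangle/\langle Z^r\rangle$. We claim
that
\begin{equation}
\varepsilon:=\Pr[Y_m\subset\Delta]\le\frac{4m^2}{r-m}+\frac m\lambda.
\label{eq:eps}
\end{equation}

Call $Y_k$ {\it clean} if it lies on no wall of $\B$ other than $H_1,\ldots,H_k$. Given $p$, the
normals of $H_1,\ldots,H_r$ form a uniformly random ordered basis chosen from the normals of the
walls through $p$. No two of the latter are proportional. By Proposition \ref{pr:bases} of the
Appendix, $Y_m$ is clean with probability at least $1-4m^2/(r-m)$.

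If $Y_m$ is clean and lies in $\Delta$, there is a $k\le m$ such that
$Y_{k-1}\not\subset\Delta$, while $Y_k$ is a clean component of $Y_{k-1}\cap\Delta$. Given the
segment of length $k-1$, a clean $Y_k$ determines $H_k$. So, for a fixed $k$, this event has
probability at most
\[
\sum\frac{\langle Y_{k-1}\Delta Z^{r-k}\rangle}{\langle Z^r\rangle},
\]
the sum being over the segments of length $k-1$ with $Y_{k-1}\not\subset\Delta$. The terms with
$Y_{k-1}\subset\Delta$ are non-negative as well, because $Y_{k-1}$ can be moved by a translation.
After adding them the sum becomes $\langle\Delta Z^{r-1}\rangle/\langle Z^r\rangle\le1/\lambda$.
This proves (\ref{eq:eps}).

\medskip\noindent{\it Step 3. The Hodge index theorem.}
Let $S\subset\bar A$ be a general complete intersection of $d-2$ very ample divisors
$D_1,\ldots,D_{d-2}$. For divisors $C,C'$ write $(C\,C')=C\cdot C'\cdot D_1\cdots D_{d-2}$. By
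Bertini's theorem the preimage $\tilde S$ of $S$ in the covering is an irreducible normal surface.
We use Mumford's intersection numbers on $\tilde S$. They satisfy the projection formula and the
Hodge index theorem, and distinct irreducible curves intersect non-negatively \cite{Mum,Sak}. Put
\[
E_H=\sigma_H^{-1}\Bigl(P_H-\frac{n_H}N\,\pi^*H\Bigr)\Big|_{\tilde S}.
\]
This divisor is orthogonal to every pull-back from $S$. Hence $(\sum t_HE_H)^2\le0$ for all real
$t_H$. Let us compute the terms.

For a good pair, $\pi$ is \'etale over $H\cap H'\cap S$, and $E_H\cdot E_{H'}=s_{HH'}(HH')$. For
any $H\ne H'$, intersect $P_H$ and $\pi^*H-P_H$ with $P_{H'}$ and $\pi^*H'-P_{H'}$. The four
numbers are non-negative, with row sums $n_H(HH')$ and $(N-n_H)(HH')$, and similar column sums.
The Cauchy--Schwarz inequality gives $|E_H\cdot E_{H'}|\le(HH')$. In particular, distinct parallel
walls contribute nothing.

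For the diagonal terms write $K_{\tilde S}=\pi^*K_S+R$. Here $R$ is effective and
$\pi_*R\le(N-1)\Delta|_S$. Let $P$ be a component of the preimage of the smooth curve $H\cap S$,
and let $\tilde P$ be its normalization. Subadjunction and the Riemann--Hurwitz formula give
\[
(K_{\tilde S}+P)\cdot P\ \ge\ \deg K_{\tilde P}\ \ge\ \pi^*(K_S+H)\cdot P .
\]
Since $H^2=0$, this says that $P^2\ge-R\cdot P$. Summing over the components of $P_H$, we obtain
\[
E_H^2=\sigma_H^{-2}P_H^2\ge-2N(\Delta H).
\]

Consequently, whenever $|t_H|\le1$,
\begin{equation}
\sum_{H,H'}t_Ht_{H'}\,s_{HH'}\,(HH')\ \le\ 2N(\Delta Z)+\sum_{\rm bad}(HH'),
\label{eq:hodge}
\end{equation}
where the sums run over ordered pairs. Both sides are multilinear in $D_1,\ldots,D_{d-2}$, so
(\ref{eq:hodge}) holds for arbitrary nef classes $D_i$.

Take $D_1\cdots D_{d-2}=H_1Z^{r-3}\omega^{d-r}$ and $t_H=s_{H_1H}$. Sum over $H_1\in\B$ and divide
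by $\langle Z^r\rangle$. If the pair $(H_2,H_3)$ is bad, then $Y_m\subset\Delta$. Using
(\ref{eq:small}) we find
\begin{equation}
\mathbb E\,[\,s_{H_1H_2}\,s_{H_2H_3}\,s_{H_3H_1}]\le\frac{2N}\lambda+\varepsilon .
\label{eq:triple}
\end{equation}

\medskip\noindent{\it Step 4. The contradiction.}
Let $\Gamma$ be the random $m\times m$ matrix with unit diagonal and off-diagonal entries
$s_{H_aH_b}$. The distribution of $(H_1,\ldots,H_r)$ is symmetric, so (\ref{eq:triple}) gives
\[
\mathbb E\tr\Gamma^3\le m^3\Bigl(\frac{2N}\lambda+\varepsilon\Bigr)+3m^2 .
\]
If $Y_m\not\subset\Delta$, choose $x\in Y_m\setminus\Delta$. Then $\Gamma$ is the Gram matrix of
the $m$ unit vectors $e_{H_a}(x)\in\R^N$, and therefore $\tr\Gamma^3\ge m^3/N^2$. In every case
$\tr\Gamma^3\ge-m^3$. Hence
\[
\frac1{N^2}\le3\varepsilon+\frac{2N}\lambda+\frac3m .
\]
But (\ref{eq:eps}) gives $\varepsilon<0.24/N^2$, while $2N/\lambda\le0.01/N^2$ and
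$3/m=0.25/N^2$. The right-hand side is less than $0.98/N^2$, which is impossible.
\end{proof}

\section{The number of essential variables}

We can now state the main result.

\begin{theo}\label{th:main}
In the basic and in the elliptic case, and for every $d$, a stable symbol $g$ of degree $N$
satisfies
\[
\ess(g)\le2500\,N^8 .
\]
\end{theo}

The case $N=1$ is trivial. Let $N\geq2$ and $\ess(g)>0$, and put $k=\lceil\ess(g)/N\rceil$. The
proof consists of the following steps.

\begin{prop}\label{pr:reduce}
There are an intermediate field $L_1$ of degree $N_1\ge2$ over $K$, a subgroup $W\subset\La$ and
an integer $n_0\geq1$ with the following properties. The functions $f_\ell=u_\ell^{n_0}$,
$\ell\in W$, belong to $L_1$. For any two distinct embeddings $i,i'$ of $L_1$, some $k$ of the
ratios $f^{(i)}_\ell/f^{(i')}_\ell$, $\ell\in W$, have linearly independent differentials.
\end{prop}

Let $\pi:X\to A$ be the normalization in $L_1$, and let $\Delta$ be its reduced branch divisor.
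Let $\B$ be the set of walls, not contained in $\Delta$, over which some $f_\ell$ has a zero or a
pole. Define $\bar A$, $Z$ and $r$ as in Section 3.

\begin{prop}\label{pr:jac}
Condition (\ref{eq:eff}) holds with $\lambda=k/N^3-1$.
\end{prop}

\begin{prop}\label{pr:kr}
If $k>N^3$, then $k\le r$.
\end{prop}

The theorem follows from these three statements. Suppose that $\ess(g)>2500N^8$, so that
$k>2500N^7$. Each $f_\ell$ has constant norm. If it has a zero over a wall, it also has a pole
over that wall, and conversely. So $\pi^{-1}(H)$ is reducible for every $H\in\B$. The field $L_1$
is stable, and $k/N^3-1\ge100N_1^4$. Propositions \ref{pr:split}, \ref{pr:jac} and \ref{pr:kr} now
give $k\le r<5000N^6\le2500N^7$, a contradiction.

\begin{proof}[Proof of Proposition \ref{pr:reduce}]
For a subgroup $W\subset\La$, call two branches of $g$ {\it $W$-equivalent} if their ratio is
constant for every $\ell\in W$. This relation is invariant under the Galois group, which permutes
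the branches transitively. Hence the number $N_W$ of classes divides $N$, and $N_{W'}$ divides
$N_W$ when $W'\subset W$. Also $N_W\ge2$ unless $W\subset\La_0$.

Start with a complement $W$ of $\La_0$. As long as there is a subgroup $W'\subset W$ with
$\rk W'\ge\frac12\rk W$ and $N_{W'}<N_W$, replace $W$ by $W'$. Each replacement at least halves
$N_W$, and $N_W$ stays at least $2$. So the final subgroup has $\rk W\ge2\ess(g)/N$.

Take two inequivalent branches. The $\ell\in W$ for which their ratio is constant form a subgroup
with fewer classes, so its rank is less than $\frac12\rk W$. Thus $k$ of the ratios are
multiplicatively independent modulo constants. By Proposition \ref{pr:rank} their differentials
are linearly independent.

Let $L_1\subset L$ be the field whose embeddings correspond to the classes, and let $n_0$ be the
order of the Galois group. A constant ratio of two conjugates is an $n_0$-th root of unity. Hence
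$u_\ell^{n_0}\in L_1$ for $\ell\in W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:jac}]
For each pair $i<i'$ choose $k$ ratios $\phi_1,\ldots,\phi_k$ as in Proposition \ref{pr:reduce}.
Let $J_{ii'}$ be a non-zero coefficient of the form
\[
\Omega_{ii'}=d\log\phi_1\wedge\cdots\wedge d\log\phi_k
\]
with respect to the frame $dz_1,\ldots,dz_d$. Put $J=\prod_{i<i'}J_{ii'}$. This is a non-zero
element of the Galois closure of $L_1$, and it has fewer than $N^2$ factors.

Let $D\subset\bar A$ be a prime divisor. Choose local coordinates $\beta,w_2,\ldots,w_d$ at a
general point of $D$, with $D=\{\beta=0\}$. Fix a divisor over $D$ in the Galois closure. Expand
all functions along it in Puiseux series in $\beta$, and let $v$ denote the order in $\beta$. In
the frame $d\beta/\beta,dw_2,\ldots,dw_d$, the coefficients of each $d\log\phi_a$ have $v\ge0$.
There are four cases.

\begin{enumerate}
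\item $D$ lies in the boundary. The two frames differ by an invertible matrix, so $v(J)\ge0$.

\item $D$ meets $A$, is not a component of $\Delta$, and is not in $\B$. By Proposition
\ref{pr:walls} all $\phi_a$ are holomorphic units, so $v(J)\ge0$.

\item $D\in\B$. The factor $d\beta/\beta$ occurs at most once in each term of $\Omega_{ii'}$. So
$v(J_{ii'})\ge-1$ and $v(J)\ge-N^2$.

\item $D$ is a component of $\Delta$. Again $v(J_{ii'})\ge-1$ for all pairs. The local monodromy
has a cycle of length $e$, where $2\le e\le N$. Take $i,i'$ in this cycle. Then $f_\ell^{(i)}$ is
a series in $\beta^{1/e}$, and $f_\ell^{(i')}$ is obtained from it by multiplying $\beta^{1/e}$ by
a root of unity. Hence each $\phi_a$ is a root of unity times $1+O(\beta^{1/e})$. All coefficients
of $d\log\phi_a$ then have $v\ge1/N$, so $v(J_{ii'})\ge k/N-1$. It follows that
$v(J)\ge k/N-N^2$.
\end{enumerate}

Take the norm of $J$ down to $K$, and divide its divisor by the degree of the Galois closure. The
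result is $\Q$-linearly equivalent to zero and is at least $(k/N-N^2)\Delta-N^2Z$. This is the
assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:kr}]
We may assume that $r<d$. Let $A'$ be the identity component of the common kernel of the normals
of $\B$, so that $\dim A'=d-r$. A general coset of $A'$ does not meet $Z$, even in $\bar A$.
Intersect (\ref{eq:eff}) with this coset and with a power of an ample class. Since $\lambda>0$,
the coset does not meet $\Delta$ either.

Over such a coset the covering is \'etale, and $f_\ell$ has no zeros or poles. So on each
component of its preimage $f_\ell$ is a constant multiple of a character, and in the elliptic case
a constant. Hence, for $b\in\La\cap\Lie A'$, the algebraic function $\partial_b\log f_\ell$ takes
only rational values on a dense open set. It is therefore constant, and is the same on all
branches. The ratios $f_\ell^{(i)}/f_\ell^{(i')}$ are thus invariant under $A'$, and at most $r$
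of their differentials can be independent.
\end{proof}

\section{Difference systems}

Let $h$ be a formal variable and let $\eta=\exp h\in G(\C[[h]])$. In the basic case $\eta$ is the
base $q$. A {\it difference system of order $N$} is a family of invertible $N\times N$ matrices
$B_\ell$, $\ell\in\La$, whose entries are rational functions on $A$ over $\C((h))$, such that
\begin{equation}
B_{\ell+\ell'}(x)=B_\ell(x+\ell'\eta)\,B_{\ell'}(x).
\label{eq:cocycle}
\end{equation}
We assume that $B_\ell=B_\ell^0+hB_\ell^1+\cdots$ with $B^0_\ell\in GL_N(K)$. The matrices
$B_\ell^0$ commute. We call the system {\it non-degenerate} if, for every $n\ge1$, the matrices
$(B^0_\ell)^n$ generate a field of degree $N$ over $K$, and this field is stable.

For a non-degenerate system let $L$ be the field generated by the $g_\ell=B^0_\ell$. The term of
order $h$ in (\ref{eq:cocycle}) gives
\[
(\partial_{\ell'}B^0_\ell)B^0_{\ell'}-(\partial_\ell B^0_{\ell'})B^0_\ell
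=[B^0_{\ell'},B^1_\ell]+[B^1_{\ell'},B^0_\ell].
\]
Its diagonal entries in a common eigenbasis are Horn's equations. So $g$ is a stable symbol of
degree $N$. Moreover, no two of its branches have a constant ratio for all $\ell$, since otherwise
a power of $g$ would generate a smaller field.

Let $F$ be the field of Puiseux series in $h$. The group $\La$ acts semilinearly on $M=F(A)^N$ by
\[
(T_\ell v)(x)=B_\ell(x)^{-1}v(x+\ell\eta).
\]
We recall how the singularities of such a system are described; compare \cite{Sato,LS}.

At each prime divisor $D$ of $A$ over $F$ we have the standard lattice $\mathcal O_D^N\subset M$.
The generators of $\La$ carry standard lattices to standard lattices, except at finitely many
divisors. The orbit of $D$ is a quotient of $\La$ of positive rank. Along each end of its Cayley
graph, the standard lattices eventually belong to a single $\La$-equivariant family of lattices on
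the orbit.

If the rank is at least $2$, there is one end, and hence one family. If the rank is $1$, then $D$
is a wall with normal $\alpha$ and stabilizer $\alpha^\perp$, and there are two families. We call
the wall {\it singular} if the two lattices at $D$ are not proportional. In other words, the poles
on its orbit cannot be removed by changing the basis of $M$ and multiplying the $B_\ell$ by
scalars.

A wall $\{\alpha(x)=c\}$, $c\in G(F)$, is {\it finite} if $c$ has a limit in $G$ as $h\to0$. This
holds for the walls $x^\alpha=c_0q^a$ with $c_0\in\C^*$ that occur in basic hypergeometric series.
It holds for every wall in the elliptic case.

\begin{theo}\label{th:diff}
Consider a non-degenerate difference system of order $N$ in any number of variables.
\begin{enumerate}
\item[\rm(a)] The normals of its finite singular walls span a space of dimension at most $2500N^8$.
\item[\rm(b)] In the elliptic case, after a substitution $(x,h)\mapsto(nx,nh)$ and a change of
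basis over $F(A)$, each $B_\ell$ is a scalar function times a matrix which depends only on the
image of $x$ in a fixed quotient $G^j$ of $A$, where $j\le2500N^8$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $\La_0$ and $A_0$ be defined by the symbol, as in (\ref{eq:u}). Change the standard lattice at
finitely many divisors. We arrange that it is equivariant along every orbit with one end, and that
at every wall it belongs to one of the two families. These divisors are defined over a finite
extension of $\C((h))$, with valuation ring $R$. Keeping the standard lattice along $h=0$, we
obtain a reflexive sheaf $\V$ on $A\times\operatorname{Spec}R$ with generic fibre $M$.

\medskip\noindent(a)
By Theorem \ref{th:main} it suffices to show that the normal $\alpha$ of a finite singular wall
$D$ vanishes on $\La_0$. Let $D^0\subset A$ be the limit of $D$ at $h=0$, and let $\xi$ be its
generic point. The local ring at $\xi$ is regular of dimension $2$, so $\V_\xi$ is free.

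The only walls through $\xi$ have normal $\pm\alpha$. For $\ell\in\alpha^\perp$, the map $T_\ell$
therefore respects the lattices at all divisors through $\xi$, and so it preserves $\V_\xi$. The
second lattice at $D$, suitably scaled, defines a non-zero proper subspace in the fibre of $\V$ at
the generic point of $D$. This subspace is invariant under $\alpha^\perp$. Specializing it to
$\xi$, we obtain a non-zero proper subspace over $\C(D^0)$. It is invariant under the restrictions
to $D^0$ of the matrices $B^0_\ell$, $\ell\in\alpha^\perp$, written in a basis of $\V_\xi$.

Suppose that $\alpha$ does not vanish on $\La_0$. Then $\alpha^\perp+\La_0$ has finite index in
$\La$, so the functions $u_\ell$, $\ell\in\alpha^\perp$, separate the branches. Let $U$ be a
general constant linear combination of finitely many of the matrices
$(B^0_\ell)^N/\det B^0_\ell$, $\ell\in\alpha^\perp$. We may assume that $U$ generates $L$. Its
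characteristic polynomial has coefficients in $\C(A/A_0)$.

The coset $D^0$ maps onto $A/A_0$, and the algebraic closure of $\C(A/A_0)$ in $\C(D^0)$ is the
function field of an isogeny. Since $L$ is stable, the characteristic polynomial of $U$ stays
irreducible over $\C(D^0)$. This contradicts the existence of the invariant subspace.

\medskip\noindent(b)
First observe that $M$ stays irreducible after pull-back by any $[n]$, with $\eta$ replaced by
$\exp(h/n)$, and after restriction to any subgroup of finite index in $\La$. Indeed, an invariant
subspace could be specialized to $h=0$, contrary to non-degeneracy.

It follows that a commutative subalgebra $\mathcal D\subset\operatorname{End}M$ which is
normalized by all $T_\ell$ consists of scalars. To see this, note that its nilradical vanishes by
irreducibility. So $\mathcal D$ defines a covering of $A$ over $F$. The branch divisor of this
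covering is invariant under a dense group of translations, and is therefore empty. The covering
then splits after some $[n]$, and a subgroup of finite index fixes the resulting idempotents. By
the first observation there is only one idempotent.

Write $A=A_0\times A_1$, put $k_0=F(A_1)$, and regard $A_0$ as an abelian variety over $k_0$. By
part (a), no singular wall meets this generic fibre of $A\to A_1$. So on $A_0$ each $T_\ell$ maps
$\V$ to $\V$ up to a line bundle. The translations by $\ell\eta$, $\ell\in\La_0$, are dense in
$A_0$. Hence $\V$ is locally free there, and $\La_0$ acts on the projective bundle
$\PP(\V)\to A_0$ over $k_0$.

The automorphisms of $\PP(\V)$ which cover translations form an algebraic group. Let $\tilde A$ be
the Zariski closure of $\La_0$ in it. This group is commutative and maps onto $A_0$. Let
$\mathcal Q$ be the kernel. The Lie algebra of $\mathcal Q$ consists of commuting traceless
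endomorphisms of $M$. It is normalized by all $T_\ell$, because they commute with $\La_0$. By the
previous paragraph but one, it is zero. Thus $\mathcal Q$ is finite.

Choose $n$ such that $[n]:A_0\to A_0$ lifts to a homomorphism $\phi:A_0\to\tilde A$. Through
$\phi$, the group $A_0$ acts on $[n]^*\PP(\V)$ and covers its own translations. This trivializes
the bundle. For $\ell\in\La_0$, the elements $T_\ell$ and $\phi(\ell\exp(h/n))$ differ by an
element of $\mathcal Q$. So they coincide for $\ell$ in a subgroup $\La_0'\subset\La_0$ of finite
index. In the basis given by the trivialization, $B_\ell$ is a scalar for $\ell\in\La_0'$.

By (\ref{eq:cocycle}), the class of every $B_{\ell'}$ in $PGL_N$ is now invariant under a dense set
of translations of $A_0$. So it depends only on the image of $x$ in $A/A_0\cong G^j$, where
$j=\ess(g)$.
\end{proof}

\begin{rem}
Part (a) gives a general statement of the kind expected by Whittaker and Arscott. Consider a basic
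or elliptic difference equation of order $N$ in one variable $z$. Suppose that it has
non-removable singularities on the orbits of $z=a_1,\ldots,a_\nu$, where the $a_i$ are free
parameters. The walls $z=a_i$ have independent normals. So if $\nu>2500N^8$, no choice of the
accessory parameters makes the equation part of a non-degenerate system of order $N$ in
$z,a_1,\ldots,a_\nu$. In particular, it cannot be solved by a hypergeometric sum or integral, of
any dimension, whose contiguous relations form such a system.
\end{rem}

\section{Concluding remarks}

We have shown that, at the level of the classical limit, the order of a basic or elliptic
hypergeometric system bounds the number of its parameters (Theorem \ref{th:main}). For
non-degenerate systems the same holds for the singularities and, in the elliptic case, for the
system itself (Theorem \ref{th:diff}).

The results fall short of a complete description in three respects.

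First, the bound is certainly far from sharp. Remark \ref{rem:heine} gives the lower bound $2N$.
The recurrences of order $N$ for the elliptic beta integral with $2N+4$ parameters and one
balancing condition \cite{RS} suggest that the truth is $2N+3$. A sharp bound for $N=2$ would be
needed to decide the case of van Diejen's eight-parameter equation.

Second, Theorem \ref{th:diff} assumes non-degeneracy. We have not treated irreducible systems
whose classical limit is reducible.

Third, we have proved part (b) only in the elliptic case. On a torus one must also control the
behaviour of the system at infinity, and the limit $q\to1$ at a general point does not determine it.

\appendix
\section{Random bases}

We use the correlation bound of Huh, Schr\"oter and Wang \cite{HSW} in the following form. If $I$
is a uniformly random basis of a matroid, and $e\ne f$ are two elements, then
\begin{equation}
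\Pr[e,f\in I]\le2\Pr[e\in I]\,\Pr[f\in I].
\label{eq:hsw}
\end{equation}

\begin{prop}\label{pr:bases}
Let $\mathcal S$ be a finite set of pairwise non-proportional non-zero vectors spanning $\R^r$.
Let $(v_1,\ldots,v_r)$ be a uniformly random ordered basis chosen from $\mathcal S$, and let
$m<r$. Then the span of $v_1,\ldots,v_m$ contains a further vector of $\mathcal S$ with
probability at most $4m^2/(r-m)$.
\end{prop}

\begin{proof}
Consider first any finite family of non-zero vectors spanning $\R^\rho$, where proportional
vectors are allowed. Choose a representative in each class of proportional vectors. Call an
ordered pair of distinct representatives {\it special} if the plane they span contains a third
representative. We claim that a uniformly random basis $I$ contains on average at most $8\rho$
special pairs.

Put $b_e=\Pr[e\in I]$ and consider the function on $GL_\rho(\R)$
\[
\Phi(M)=\sum_eb_e\log|Me|^2-\log(\det M)^2 .
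\]
By Hadamard's inequality applied to $I$, this function is bounded below. So its gradient in an
invariant metric is arbitrarily small at suitable points $M$. Put $\hat e=Me/|Me|$. The gradient
is proportional to $\sum b_e\,\hat e\,\hat e^{\,T}-1$. This is the position of Barthe and Forster
\cite{Bar,For}. Together with (\ref{eq:hsw}) it gives, for any $\delta>0$ and a suitable $M$,
\begin{equation}
\sum_{e\ne f}\Pr[e,f\in I]\,\langle\hat e,\hat f\rangle^2
\le2\tr\Bigl(\sum_eb_e\,\hat e\,\hat e^{\,T}\Bigr)^2\le2\rho+\delta .
\label{eq:iso}
\end{equation}

Now take a plane which contains $\nu\ge3$ representatives. All pairs of them belong to $I$ with
the same probability. Their Gram matrix has rank $2$ and trace $\nu$, so
\[
\sum_{e\ne f}\langle\hat e,\hat f\rangle^2\ge\frac{\nu^2}2-\nu\ge\frac{\nu(\nu-1)}4 .
\]
Different planes have no pair in common. Summing over the planes and using (\ref{eq:iso}) proves
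the claim.

Return to $\mathcal S$, and let $U_i$ be the span of $v_1,\ldots,v_i$. Suppose that $U_m$ contains
a further vector of $\mathcal S$. Let $k$ be the least index for which $U_k$ contains a vector of
$\mathcal S$ other than $v_1,\ldots,v_k$. Let $i$ be the least index such that, modulo $U_i$, some
other vector $v'\in\mathcal S\setminus U_i$ is proportional to $v_k$. Then $1\le i<k\le m$.

Modulo $U_{i-1}$, the vector $v_i$ is alone in its class by the choice of $k$, and $v_k$ is alone
in its class by the choice of $i$. The vector $v'$ gives a third class in their plane. So
$(v_i,v_k)$ is a special pair in $\R^r/U_{i-1}$.

Given $v_1,\ldots,v_{i-1}$, the remaining vectors form a uniformly random ordered basis of this
quotient, whose dimension is $\rho=r-i+1$. By the claim, $(v_i,v_k)$ is special with probability
at most $8/(\rho-1)\le8/(r-m)$. There are fewer than $m^2/2$ pairs $(i,k)$, and the proposition
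follows.
\end{proof}

\end{document}
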